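\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\gs}{\mathfrak g}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Irregular weightings of symmetric designs\\ and projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of giving positive integer weights to the blocks of a design so that all the points have different weighted degrees. The smallest possible value of the largest weight is the irregularity strength. A lower bound, of order $q^{3/2}$ for projective planes of order $q$, was given by Blokhuis and Sz\H{o}nyi in 1994. We prove that it is tight up to an absolute constant for every symmetric $2$-$(v,k,\lambda)$ design: the irregularity strength has order $v/\sqrt{k-\lambda}$. For Desarguesian planes we also determine the constant. The irregularity strength of $\PG(2,q)$ is $(1/\sqrt3+o(1))\,q^{3/2}$ as $q$ runs through all prime powers.
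\end{abstract}

\section*{Introduction}

One way to tell apart the points of a finite structure is to put weights on its blocks and to record, for each point, the total weight of the blocks containing it. The weighting is \emph{irregular} if no two points have the same total. The \emph{irregularity strength} is the least $s$ for which there is an irregular weighting with weights in $\{1,\dots,s\}$. This parameter was defined for graphs by Chartrand \textit{et al.}~\cite{CJLORS} in 1988 and was extended to hypergraphs by Gy\'arf\'as \textit{et al.}~\cite{GJKLS}. Its dual form is known as the sum-distinguishing number~\cite{ACY}.

For regular graphs, the natural lower bound comes from counting the possible totals. For a projective plane of order $q$, counting only gives about $q$, and this is far from the truth. Indeed, two lines always meet in one point, which forces most of the totals to stay close to their mean. Blokhuis and Sz\H{o}nyi~\cite{BS} turned this into a lower bound of order $q^{3/2}$ for planes, and into similar bounds for other designs. To the best of our knowledge, it has remained open whether this is the right order, even for Desarguesian planes. The usual tools are too weak here. Independent random weights of size $q^{3/2}$ produce about $q^2$ pairs of points with the same total. The Combinatorial Nullstellensatz, applied to the product of the differences of the totals, needs weights of order at least $q^2$.

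The same concentration appears in the legitimate colourings of Alon and F\"uredi~\cite{AF}, where the lines of a plane have to be identified by the number of points of each colour. They proved that the number of colours needed in a large plane is between five and eight, and the upper bound has just been lowered to six~\cite{six}. In a related direction, Nagy and Weiner~\cite{NW} study how evenly the intersection sizes of a set of points with the lines can be distributed.

We settle the order of the irregularity strength for all symmetric designs (Theorem~\ref{thm:designs}), and its asymptotic value for all Desarguesian planes (Theorem~\ref{thm:planes}). In both cases the lower bound is attained. We construct the totals first and recover the weights afterwards. The residues of the totals modulo $k-\lambda$ are constrained, and we choose them at random. The quotients are free, and we use them to separate the points having the same residue. The size of the weights is then controlled by discrepancy theory. To reach the exact constant, almost all the weights must be nearly extreme while the totals nearly fill an interval. We obtain such a weighting from a martingale with three steps, which we transfer to the plane using Gauss sums.

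\bigskip\noindent\textbf{Outline.} Section~\ref{sec:prelim} contains the definitions, the lower bound and the reduction to a problem on totals. In Section~\ref{sec:round}, we prove three rounding lemmas. We apply them to all symmetric designs in Section~\ref{sec:designs}, and we treat Desarguesian planes in Section~\ref{sec:planes}.

\section{Preliminaries}\label{sec:prelim}

A \emph{symmetric $2$-$(v,k,\lambda)$ design} $\D$ has $v$ points and $v$ blocks, each block has $k$ points, and any two points lie in exactly $\lambda$ blocks. We always assume $2\le k\le v-2$. The \emph{order} of $\D$ is $n=k-\lambda=k(v-k)/(v-1)$. A \emph{projective plane} of order $q$ is a symmetric $2$-$(q^2+q+1,q+1,1)$ design. The Desarguesian plane over the field $\F_q$ is denoted by $\PG(2,q)$.

Let $A$ be the incidence matrix of $\D$, with rows indexed by the points and columns indexed by the blocks. It is invertible and satisfies
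\begin{equation}\label{eq:gram}
AA^T=A^TA=nI+\lambda J,\qquad A\one=A^T\one=k\one,
\end{equation}
where $J$ and $\one$ are the all-one matrix and vector. For $x\in\R^v$, we write $\bar x$ for the mean of its entries and $\osc(x)=\max_i x_i-\min_i x_i$. Thus $\osc$ is a seminorm and $\osc(x)\le2\|x\|_\infty$. By~\eqref{eq:gram},
\begin{equation}\label{eq:iso}
\|A(x-\bar x\one)\|_2=\|A^T(x-\bar x\one)\|_2=\sqrt n\,\|x-\bar x\one\|_2 .
\end{equation}

A \emph{weighting} is an integer vector $w$ indexed by the blocks. The \emph{degree} of a point $p$ is $(Aw)_p$, and $w$ is \emph{irregular} if the degrees are pairwise distinct. The irregularity strength $s(\D)$ is the least $s$ such that some $w\in\{1,\dots,s\}^v$ is irregular.

Replacing each block by its complement changes neither $v$ nor $n$, and it preserves irregular weightings. Hence \emph{we assume from now on that $k\le v/2$}. Since $k(k-1)=\lambda(v-1)$, we then have
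\begin{equation}\label{eq:param}
k/2\le n\le k\qquad\text{and}\qquad k\ge\sqrt v .
\end{equation}
The letter $C$ denotes absolute constants, which may change from one occurrence to the next.

We start with the lower bound, and include its short proof in the form that we need.

\begin{proposition}[Blokhuis and Sz\H{o}nyi~\cite{BS}]\label{prop:lower}
Let $\D$ be a symmetric design with $v$ points and order $n$. We have
$$s(\D)\ge1+\sqrt{\frac{v^2-1}{3n}} .$$
\end{proposition}

\begin{proof}
Let $w\in\{1,\dots,s\}^v$ be irregular. The variance of $v$ distinct integers is at least $(v^2-1)/12$, and the variance of the entries of $w$ is at most $(s-1)^2/4$. By~\eqref{eq:iso}, the variance of the degrees is $n$ times that of the weights. Hence $(v^2-1)/12\le n(s-1)^2/4$.
\end{proof}

Most integer vectors are not degree vectors. The next lemma shows that, up to adding a constant, only the residues modulo $n$ matter.

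\begin{lemma}\label{lem:lattice}
Let $w_0,d\in\Z^v$. Assume that $d\equiv Aw_0\pmod n$ and that the entries of $d$ are pairwise distinct. We have
$$s(\D)\le1+\frac{\osc(A^Td)}{n}.$$
\end{lemma}

\begin{proof}
Let $c=(d-Aw_0)/n$ and $w=w_0+A^Tc$. These are integer vectors. By~\eqref{eq:gram}, $Aw-d$ is a constant vector, so $w$ is irregular. Multiplying by $A^T$, we see that $nw-A^Td$ is also a constant vector. Thus $\osc(w)=\osc(A^Td)/n$. It remains to add the same integer to all the weights so that the smallest one is $1$.
\end{proof}

\section{Rounding in symmetric designs}\label{sec:round}

By Lemma~\ref{lem:lattice}, we need to modify a vector indexed by the points without changing its block sums too much. Our tool is the partial colouring lemma. The statement below follows from the published one by letting its approximation parameter tend to zero.

\begin{lemma}[{Lovett and Meka~\cite[Theorem 4]{LM}}]\label{lem:LM}
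Let $u_1,\dots,u_v\in\R^N$ and $z\in[-1,1]^N$. Let $c_1,\dots,c_v\ge0$ satisfy $\sum_j\exp(-c_j^2/16)\le N/16$. There exists $z'\in[-1,1]^N$, with at least $N/2$ entries equal to $\pm1$, such that $|\langle z'-z,u_j\rangle|\le c_j\|u_j\|_2$ for all $j$.
\end{lemma}

Spencer~\cite{Sp} proved that the points of a projective plane can be signed so that all the line sums are $O(\sqrt k)$. We need a version for subsets, in which prescribed pairs of points receive opposite signs.

\begin{lemma}\label{lem:pairs}
Let $S$ be a set of $m$ points, partitioned into pairs and singletons. There exists $\sigma\in\{-1,0,1\}^v$ with support $S$, taking opposite values on each pair, such that
$$\|A^T\sigma\|_\infty\le C\sqrt k\,\bigl((m/v)^{1/3}+v^{-1/9}\bigr).$$
\end{lemma}

\begin{proof}
We use one variable $z_i\in[-1,1]$ for each part. We let $\sigma$ be $z_i$ on the first point of the part and $-z_i$ on the second one, if there is one. We start with $z=0$, and we call a variable \emph{active} while it is different from $\pm1$.

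Assume that $N\ge1$ variables are active, and let $S'$ be the union of their parts. For a block $B$, the coefficients of the active variables in $(A^T\sigma)_B$ form a vector $u_B$ with $\|u_B\|_2^2\le|B\cap S'|$. By~\eqref{eq:iso},
$$\sum_B\Bigl(|B\cap S'|-\frac{k|S'|}{v}\Bigr)^2\le n|S'|\le2kN .$$
Hence at most $N/32$ blocks satisfy $|B\cap S'|>2kN/v+8\sqrt k$. We set $c_B=0$ for these blocks and $c_B=4\sqrt{\ln(32v/N)}$ for the others. Lemma~\ref{lem:LM} then applies to the active variables. It divides their number by at least two, and it changes each entry of $A^T\sigma$ by at most
$$4\sqrt{\bigl(2kN/v+8\sqrt k\bigr)\ln(32v/N)}\le C\sqrt k\,(N/v)^{1/3}+Ck^{1/4}\sqrt{\ln v}.$$
After at most $1+\log_2v$ rounds, no variable is active. The total change is at most $C\sqrt k\,(m/v)^{1/3}+Ck^{1/4}(\ln v)^{3/2}$. We conclude with~\eqref{eq:param}, which gives $k^{1/4}\le\sqrt k\,v^{-1/8}$.
\end{proof}

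We now round a real vector one binary digit at a time, following Lov\'asz, Spencer and Vesztergombi~\cite{LSV}. The pairs allow us to control how often each integer is used. Let $\Lambda(t)=\max(0,1-|t|)$.

\begin{lemma}\label{lem:round}
Let $t\in\R^v$. There exists $g\in\Z^v$, with $g_p\in\{\lfloor t_p\rfloor,\lfloor t_p\rfloor+1\}$ for all $p$, such that $\|A^T(g-t)\|_\infty\le C\sqrt k$ and
$$|\{p:g_p=i\}|\le3+\sum_p\Lambda(t_p-i)\qquad\text{for all }i\in\Z .$$
\end{lemma}

\begin{proof}
Choose $h$ with $2^h\ge v$ and round the entries of $t$ down to multiples of $2^{-h}$. This changes each entry of $A^Tt$, and each sum $\sum_p\Lambda(t_p-i)$, by at most $1$.

For $j=h,h-1,\dots,1$, consider the points whose current entry is an odd multiple of $2^{-j}$. Pair up those whose entries lie between the same two consecutive integers, leaving at most one singleton in each such interval. Add $2^{-j}\sigma$ to the vector, where $\sigma$ is given by Lemma~\ref{lem:pairs}. All the entries become multiples of $2^{-j+1}$, and none of them leaves its closed unit interval. The block sums change by at most $C2^{-j}\sqrt k$. The function $\Lambda(\cdot-i)$ is affine on each unit interval and vanishes outside two of them. So the pairs do not change $\sum_p\Lambda(t_p-i)$, and the singletons change it by at most $2\cdot2^{-j}$.

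At the end we have an integer vector $g$, and $\sum_p\Lambda(g_p-i)$ is the number of its entries equal to $i$.
\end{proof}

The last lemma of this section separates the points inside each class of a partition.

\begin{lemma}\label{lem:split}
Consider a partition of the points into classes of size at most $2^h$. Let $m_j$ be the number of points lying in classes of size larger than $2^j$. There exists $e\in\Z^v$ with $\|e\|_\infty<2^h$ such that $|e_p-e_{p'}|\ge2$ for any two distinct points $p,p'$ of the same class, and
$$\|A^Te\|_\infty\le C\sqrt k\sum_{j=0}^{h-1}2^j\bigl((m_j/v)^{1/3}+v^{-1/9}\bigr).$$
In particular, $\|A^Te\|_\infty\le C2^h\sqrt k$.
\end{lemma}

\begin{proof}
We define $\sigma^{(0)},\dots,\sigma^{(h-1)}$ in this order. At step $j$, divide each class of size larger than $2^j$ into groups according to the values of $\sigma^{(0)},\dots,\sigma^{(j-1)}$. Pair up the points of each group, leaving at most one singleton, and let $\sigma^{(j)}$ be given by Lemma~\ref{lem:pairs}. Its support has $m_j$ points.

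A class whose size lies in $(2^{i-1},2^i]$ takes part in the first $i$ steps, and each of them halves its groups, rounding up. So its points receive distinct sequences of $i$ signs. Hence $e=\sum_j2^j\sigma^{(j)}$ takes distinct values of the same parity on this class.
\end{proof}

\section{Symmetric designs}\label{sec:designs}

\subsection{The order of the irregularity strength}

\begin{theorem}\label{thm:designs}
There is an absolute constant $C$ such that every symmetric design $\D$ with $v$ points and order $n$ satisfies
$$\frac{v}{\sqrt{3n}}\le s(\D)\le\frac{Cv}{\sqrt n}.$$
\end{theorem}

The proof requires a weighting whose degrees are well spread modulo $n$. Let $\mu=v/n\ge2$ be the average number of points per residue.

\begin{lemma}\label{lem:residues}
There exists $w_0\in\Z^v$ such that $\sum_p\gamma_p^9\le Cv\mu^9$, where $\gamma_p$ is the number of points $p'$ with $(Aw_0)_{p'}\equiv(Aw_0)_p\pmod n$.
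\end{lemma}

\begin{proof}
Choose $w_0$ uniformly in $\{0,\dots,n-1\}^v$. Let $p,p_1,\dots,p_t$ be distinct points. Subtracting row $p$ of $A$ from rows $p_1,\dots,p_t$ gives a matrix of rank $t$ with entries in $\{-1,0,1\}$. It has a $t\times t$ submatrix $M$ with $0<|\det M|\le t!$. By the Smith normal form, a system $Mz\equiv c\pmod n$ has at most $|\det M|$ solutions. Fixing the weights outside the columns of $M$, we see that the $t+1$ degrees are congruent with probability at most $t!/n^t$.

The number $\gamma_p^9$ counts the $9$-tuples of points whose degrees are congruent to that of $p$. At most $Cv^t$ tuples contain exactly $t$ distinct points other than $p$. Therefore $\E\gamma_p^9\le C\sum_{t=0}^9(v/n)^t\le C\mu^9$, and we sum over $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:designs}]
The lower bound follows from Proposition~\ref{prop:lower}. Take $w_0$ as in Lemma~\ref{lem:residues}, and let $r\in\{0,\dots,n-1\}^v$ be the vector of residues of $Aw_0$. We partition the points according to the value of $r$. All the classes have size at most $2^h$ for some $h$ with $2^h\le C\mu v^{1/9}$. Moreover, $m_j\le\min\bigl(v,\,Cv(\mu/2^j)^9\bigr)$. Hence Lemma~\ref{lem:split} gives a vector $e$ with
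$$\|A^Te\|_\infty\le C\sqrt k\,\Bigl(\sum_{2^j\le\mu}2^j+\sum_{2^j>\mu}\frac{\mu^3}{4^j}+2^hv^{-1/9}\Bigr)\le C\mu\sqrt k .$$
Lemma~\ref{lem:round}, applied to $r/n$, gives $g\in\{0,1\}^v$ with $\|A^T(r/n-g)\|_\infty\le C\sqrt k$. We set
$$d=r+n(e-g).$$
Points of different classes have entries of $d$ that differ modulo $n$. For two points of the same class, the entries of $e$ differ by at least $2$ and those of $g$ by at most $1$. So the entries of $d$ are pairwise distinct. By Lemma~\ref{lem:lattice} and~\eqref{eq:param},
$$s(\D)\le1+\osc\bigl(A^T(r/n-g)+A^Te\bigr)\le C\mu\sqrt k\le\frac{Cv}{\sqrt n}.\qedhere$$
\end{proof}

\subsection{Particular families}

Table~\ref{tab:results} gives the outcome for the classical families. Theorem~\ref{thm:designs} uses no coordinates, so it also covers the non-Desarguesian planes.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|}\hline
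Design & $v$ & $n$ & Irregularity strength\\\hline
$\PG(2,q)$ & $q^2+q+1$ & $q$ & $(1/\sqrt3+o(1))\,q^{3/2}$\\
Any plane of order $q$ & $q^2+q+1$ & $q$ & $\Theta(q^{3/2})$\\
Hyperplanes of $\PG(m,q)$ & $q^m+\dots+q+1$ & $q^{m-1}$ & $\Theta(q^{(m+1)/2})$\\
Hadamard designs & $4n-1$ & $n$ & $\Theta(n^{1/2})$\\\hline
\end{tabular}
\caption{Irregularity strength of some symmetric designs. The implied constants are absolute. The first line is Theorem~\ref{thm:planes}.}\label{tab:results}
\end{table}

\section{Desarguesian planes}\label{sec:planes}

In this section $\D=\PG(2,q)$, so that $v=q^2+q+1$ and $n=q$.

\begin{theorem}\label{thm:planes}
As $q$ tends to infinity through the prime powers, we have
$$s(\PG(2,q))=\Bigl(\frac1{\sqrt3}+o(1)\Bigr)q^{3/2}.$$
\end{theorem}

The proof of Proposition~\ref{prop:lower} shows what an optimal weighting must look like. After centring and scaling, its weights are close to $\pm1$ and its degrees are close to being uniformly distributed. We first solve this problem with real weights. Let $Y$ be a uniform random variable on $[-\sqrt3,\sqrt3]$ and let $X=\sgn(Y)$. Both have mean $0$ and variance $1$.

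\begin{proposition}\label{prop:real}
Let $\delta>0$ and let $q$ be large enough. There exists $x\in[-1,1]^v$, indexed by the lines of $\PG(2,q)$, such that $y=A(x-\bar x\one)/\sqrt q$ satisfies
$$\frac1v\sum_pf(y_p)\le\E f(Y)+\delta$$
for every $1$-Lipschitz function $f:\R\to[0,1]$.
\end{proposition}

We prove this proposition in the next two subsections, and then deduce the theorem.

\subsection{A martingale with three steps}

We show that $X$ is obtained from $Y$ by reversing one step of a martingale.

\begin{lemma}\label{lem:mart}
There exist bounded random variables $D_1,D_2,D_3$ with
$$\E D_1=0,\qquad\E[D_2\mid D_1]=0,\qquad\E[D_3\mid D_1,D_2]=0,$$
such that $(D_1-D_2+D_3,\ D_1+D_2+D_3)$ has the same law as $(X,Y)$.
\end{lemma}

\begin{proof}
Let $a=\sqrt3-1$ and $\rho=1/(2\sqrt3)$. The variable $W=Y-X$ has density $2\rho$ on $(-a,a)$ and density $\rho$ on $(-1,-a)\cup(a,1)$. We have $\E[X\mid W]=0$ if $|W|<a$, and $X=-\sgn(W)$ if $|W|>a$.

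Let $Z$ be independent of $W$, with density $2z/(1-a^2)$ on $(a,1)$, and let $\tau=\E(1-Z/2)\ge1/2$. Since $a^3+3a^2=2$, we have
\begin{equation}\label{eq:tau}
3\tau(1-a^2)=2-3a^2+a^3=2a^3 .
\end{equation}
We define a random variable $T$ as follows.
\begin{itemize}
\item If $|W|>a$, then $T=-\sgn(W)(1-|W|/2)$.
\item If $|W|<a$, then, using a coin independent of $Z$, we let $T=\sgn(W)(1-Z/2)$ with probability $|W|/(2\tau)$, and $T=0$ otherwise.
\end{itemize}
In both cases $|T-W/2|\le1$ and $\E[T-W/2\mid W]=\E[X\mid W]$.

We claim that $\E[W\mid T]=0$. The law of $(W,T)$ is symmetric about the origin, so it is enough to consider the values $T=1-z/2$ with $z\in(a,1)$. As a function of $z$, the density of the contribution of these values to $\E W$ is
$$-\rho z+\frac{2z}{1-a^2}\int_0^a2\rho\,u\,\frac{u}{2\tau}\,du=\rho z\Bigl(\frac{2a^3}{3\tau(1-a^2)}-1\Bigr),$$
which is zero by~\eqref{eq:tau}. This proves the claim.

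Finally, choose $X'\in\{-1,1\}$ with $\E[X'\mid W,T]=T-W/2$. Then $\E[X'\mid W]=\E[X\mid W]$, so $(X',X'+W)$ has the same law as $(X,Y)$. The variables
$$D_1=T,\qquad D_2=W/2,\qquad D_3=X'+W/2-T$$
have the required properties.
\end{proof}

The next lemma replaces the steps by many small sinusoidal steps. We write $\mathbb T=\R/2\pi\Z$.

\begin{lemma}\label{lem:torus}
Let $\delta>0$. There exist an integer $M$, signs $\omega_1,\dots,\omega_M\in\{-1,1\}$ and real trigonometric polynomials $P_j(\theta_1,\dots,\theta_{j-1})$ with the following property. Let
$$F(\theta)=\sum_{j=1}^M\omega_jP_j\cos\theta_j\qquad\text{and}\qquad H(\theta)=\sum_{j=1}^MP_j\cos\theta_j .$$
A uniform $\theta\in\mathbb T^M$ can be coupled with $(X,Y)$ so that $\E(F(\theta)-X)^2\le\delta^2$ and $\E(H(\theta)-Y)^2\le\delta^2$.
\end{lemma}

\begin{proof}
We realise the variables of Lemma~\ref{lem:mart} as functions of three independent infinite sequences of fair signs. We do it so that $D_i$ depends only on the first $i$ sequences, and has mean zero with respect to the $i$-th one. Let $D_i'$ be the conditional expectation of $D_i$ given the first $N$ signs of each sequence. For large $N$, it is close to $D_i$ in $L^2$. Call these signs $\xi_1,\dots,\xi_{3N}$, one sequence after the other. Each monomial in the multilinear expansion of $D_i'$ has its last variable in the $i$-th sequence. Therefore
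\begin{equation}\label{eq:bits}
D_i'=\sum_{j=(i-1)N+1}^{iN}\varphi_j(\xi_1,\dots,\xi_{j-1})\,\xi_j
\end{equation}
for some real polynomials $\varphi_j$.

We now approximate a fair sign. For independent uniform angles $\theta_1,\theta_2,\dots$, set $S_0=0$ and
$$S_{t+1}=S_t+\tfrac12(1-S_t^2)\cos\theta_{t+1}.$$
This is a martingale with values in $[-1,1]$, so it converges almost surely and in $L^2$. Since $\E(1-S_t^2)^2=8\,\E(S_{t+1}-S_t)^2$ tends to zero, the limit is a fair sign.

Realise $\xi_1,\dots,\xi_{3N}$ as the limits of independent copies of this martingale. In~\eqref{eq:bits}, replace each $\xi_j$ by the value of its copy at a large time. The error in $L^2$ is as small as we wish. If we list the angles one copy after the other, each $D_i'$ becomes a sum of terms $P_j\cos\theta_j$, where $P_j$ depends only on earlier angles. We take $\omega_j=-1$ for the terms of $D_2'$ and $\omega_j=1$ for the others.
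\end{proof}

\subsection{From the torus to the plane}

We now choose characters of $\F_q^*$ on which the incidence matrix reproduces the signs $\omega_j$. Simulating a martingale transform by a Fourier multiplier, with frequencies chosen one after the other, is an idea of Bourgain~\cite{Bo}; see also~\cite{GMS}. Gauss sums with controlled arguments were used by Schmidt~\cite{Sc} to construct Boolean functions with a nearly flat spectrum.

Let $\psi$ be the canonical additive character of $\F_q$. For a character $\eta$ of $\F_q^*$, let $\gs(\eta)=q^{-1/2}\sum_{t\ne0}\eta(t)\psi(t)$ be the normalised Gauss sum. It has modulus $1$ if $\eta\ne1$.

\begin{lemma}[{Katz~\cite[Theorem 9.5]{Ka}}]\label{lem:Katz}
Fix an integer $N\ge1$. Consider any sequence of finite fields with $q\to\infty$, and for each of them $N$ distinct characters $\rho_1,\dots,\rho_N$ of $\F_q^*$. As $\eta$ ranges over the characters such that no $\eta\rho_i$ is trivial, the tuples $(\gs(\eta\rho_1),\dots,\gs(\eta\rho_N))$ become equidistributed in $\{z\in\mathbb C:|z|=1\}^N$.
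\end{lemma}

By compactness, for fixed $N$, any prescribed values of modulus $1$ are thus approached, within any fixed precision, for a number of characters $\eta$ that tends to infinity with $q$. This holds uniformly in the $\rho_i$ and in the prescribed values.

We use affine coordinates. For $a,b\in\F_q^*$, let $\ell_{a,b}$ be the line formed by the points $(\alpha,\beta)$ with $a\alpha+b\beta=1$, together with its point at infinity. If $q$ is odd, let $\chi$ be the quadratic character. For a character $\eta$ with $\eta^2\ne1$, we set
$$(\kappa,m(\eta))=\begin{cases}\bigl(1,\ \gs(\eta)\bigr)&\text{if $q$ is even,}\\[2pt]
\bigl(4,\ \gs(\eta)\gs(\chi)/\gs(\eta\chi)\bigr)&\text{if $q$ is odd.}\end{cases}$$

\begin{lemma}\label{lem:jacobi}
Let $\eta^2\ne1$. Give the weight $\eta(ab)$ to each line $\ell_{a,b}$, and the weight $0$ to the other lines. The degree of a point $(\alpha,\beta)$ with $\alpha\beta\ne0$ is
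$$\sqrt q\;m(\eta)\,\eta\bigl(1/(\kappa\alpha\beta)\bigr).$$
\end{lemma}

\begin{proof}
With the substitution $u=a\alpha$, the degree is $\eta(1/(\alpha\beta))\sum_{u\ne0,1}\eta(u(1-u))$. Recall that
$$\sum_{u\ne0,1}\eta(u)\eta'(1-u)=\sqrt q\,\gs(\eta)\gs(\eta')/\gs(\eta\eta')$$
when $\eta$, $\eta'$ and $\eta\eta'$ are non-trivial~\cite[Chapter 8]{IR}. If $q$ is even, we take $\eta'=\eta$, and we use that $\gs(\eta^2)=\gs(\eta)$ because $\psi(t^2)=\psi(t)$. If $q$ is odd, the equation $u(1-u)=t$ has $1+\chi(1-4t)$ solutions, with $\chi(0)=0$. Hence
$$\sum_{u\ne0,1}\eta(u(1-u))=\sum_{t\ne0}\eta(t)\chi(1-4t)=\eta(1/4)\sqrt q\,\gs(\eta)\gs(\chi)/\gs(\eta\chi).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
Apply Lemma~\ref{lem:torus} with $\delta/4$ in place of $\delta$. Let $R\ge1$ be a bound on the degree of each $P_j$ in each variable, and let $Q\ge4R$ be an integer. For characters $\eta_1,\eta_2,\dots$ and an integer vector $c$, we write $\eta^c=\prod_i\eta_i^{c_i}$. We claim that, for large $q$, there are characters $\eta_1,\dots,\eta_M$ such that
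\begin{enumerate}
\item[(i)] $\eta^c\ne1$ for all $c\in\Z^M$ with $0<\|c\|_\infty\le Q$;
\item[(ii)] $|m(\eta_j\eta^c)-\omega_j|\le1/Q$ for all $j$ and all $c\in\Z^{j-1}$ with $\|c\|_\infty\le R$.
\end{enumerate}
Assume that $\eta_1,\dots,\eta_{j-1}$ have been chosen. The group of characters is cyclic, so (i) excludes only a bounded number of choices for $\eta_j$. It also ensures that the values $m(\eta_j\eta^c)$ are defined. By (i) for the earlier characters, the characters $\eta^c$ appearing in (ii) have distinct squares. So they are distinct, and when $q$ is odd they are also distinct from all the characters $\chi\eta^c$. By Lemma~\ref{lem:Katz}, we can therefore prescribe approximately all the values $\gs(\eta_j\eta^c)$, and for odd $q$ all the values $\gs(\eta_j\eta^c\chi)$, and still have an unbounded number of choices for $\eta_j$. Suitable prescribed values give (ii), which proves the claim.

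Since the claim holds for each fixed $Q$, we may let $Q$ tend slowly to infinity with $q$. For $t\in\F_q^*$, define $\theta(t)\in\mathbb T^M$ by $\eta_j(t)=\exp(i\theta_j(t))$. By (i) and Weyl's criterion, the points $\theta(t)$ become equidistributed in $\mathbb T^M$.

Let $x^0$ be the real vector equal to $F(\theta(ab))$ on $\ell_{a,b}$, and to $0$ on the other lines. Denoting by $\widehat P_j(c)$ the Fourier coefficients of $P_j$, we have
$$F(\theta(t))=\operatorname{Re}\sum_{j,c}\omega_j\widehat P_j(c)\,(\eta_j\eta^c)(t).$$
All these characters are non-trivial, so $x^0$ has mean zero. Let $y^0=Ax^0/\sqrt q$. Consider a point $p=(\alpha,\beta)$ with $\alpha\beta\ne0$, and let $t=1/(\kappa\alpha\beta)$. By Lemma~\ref{lem:jacobi} and (ii),
$$y^0_p=\operatorname{Re}\sum_{j,c}\omega_j\,m(\eta_j\eta^c)\,\widehat P_j(c)\,(\eta_j\eta^c)(t)=H(\theta(t))+o(1),$$
uniformly in $p$. We have left out only $O(q)$ points and lines, and each element of $\F_q^*$ occurs equally often as a product $ab$ or $\alpha\beta$. Hence the distributions of the entries of $x^0$ and $y^0$ converge weakly to the laws of $F(\theta)$ and $H(\theta)$. Uniformly over the $1$-Lipschitz functions $f:\R\to[0,1]$, we thus have
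$$\frac1v\sum_pf(y^0_p)\le\E f(H(\theta))+o(1)\le\E f(Y)+\frac\delta4+o(1).$$

Finally, let $x$ be obtained by truncating the entries of $x^0$ to $[-1,1]$. These entries are bounded independently of $q$, and $|X|=1$. Therefore $\|x-x^0\|_2^2/v\le\E(F(\theta)-X)^2+o(1)\le\delta^2/16+o(1)$. By~\eqref{eq:iso}, we have $\|y-y^0\|_2\le\|x-x^0\|_2$. So replacing $y^0$ by $y$ changes the average of $f$ by at most $\delta/4+o(1)$.
\end{proof}

\subsection{From real weights to an irregular weighting}

\begin{proof}[Proof of Theorem~\ref{thm:planes}]
The lower bound is Proposition~\ref{prop:lower}. For the upper bound, fix $0<\varepsilon<1/4$ and let $q$ be large. Let $K$ be the power of two with $\varepsilon q/2<K\le\varepsilon q$, and let
$$L=\frac{(1+2\varepsilon)q}{2\sqrt3\,K},\qquad\text{so that }1\le L\le1/\varepsilon .$$
We distribute the points into bins, each of which will correspond to $qK$ consecutive degrees.

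Take $x$ and $y$ as in Proposition~\ref{prop:real}, with $\delta$ small enough in terms of $\varepsilon$. Let $g$ be given by Lemma~\ref{lem:round} for the vector $Ly$. The $i$-th \emph{bin} is the set of points $p$ with $g_p=i$, and we denote its size by $M_i$. The density of $LY$ is at most $1/(2\sqrt3L)$, and $\Lambda$ has integral $1$. Applying Proposition~\ref{prop:real} to $f(u)=\Lambda(Lu-i)/L$, we obtain, for all $i$,
$$M_i\le3+v\Bigl(\frac{K}{(1+2\varepsilon)q}+L\delta\Bigr)\le(1-\varepsilon)qK .$$
Here we used that $(1-\varepsilon)(1+2\varepsilon)>1$, that $\delta$ is small and that $q$ is large. By~\eqref{eq:gram}, we also have $A^Ty=\sqrt q\,(x-\bar x\one)$, and hence
\begin{equation}\label{eq:oscg}
\osc(A^Tg)\le(2L+C)\sqrt q .
\end{equation}

We next choose the residues. Let $w_0$ be uniform in $\{0,\dots,q-1\}^v$, and let $r\in\{0,\dots,q-1\}^v$ be the vector of residues of $Aw_0$ modulo $q$. Among any four points, each one lies on a line avoiding the three others. So the entries of $r$ are uniform and $4$-wise independent. A \emph{class} is the set of points with a given bin and a given residue. The size of a class of the $i$-th bin has mean $\mu_i=M_i/q\le(1-\varepsilon)K$, and its fourth central moment is at most $3\mu_i^2+\mu_i\le4K\mu_i$. By Markov's inequality, the probability that some class has more than $K$ points is at most
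$$\sum_iq\,\frac{4K\mu_i}{(\varepsilon K)^4}=\frac{4v}{\varepsilon^4K^3}=o(1).$$
We can thus fix $w_0$ such that every class has at most $K$ points.

Let $e$ be given by Lemma~\ref{lem:split} for these classes, with $2^h=K$, and let $e'_p=\lfloor e_p/2\rfloor$. The entries of $e'$ lie in $\{-K/2,\dots,K/2-1\}$, and they are distinct inside each class. We set
$$d=r+q(Kg+e').$$
The value of $d_p$ determines $r_p$, $g_p$ and $e'_p$. Hence the entries of $d$ are pairwise distinct. The entries of $r/q$ and of $e/2-e'$ lie in $[0,1]$, and a line has $q+1$ points. By Lemmas~\ref{lem:lattice} and~\ref{lem:split} and by~\eqref{eq:oscg},
\begin{align*}
s(\PG(2,q))&\le1+2(q+1)+K\osc(A^Tg)+\tfrac12\osc(A^Te)\\
&\le2q+3+(2L+C)K\sqrt q\\
&\le2q+3+\Bigl(\frac{1+2\varepsilon}{\sqrt3}+C\varepsilon\Bigr)q^{3/2}.
\end{align*}
Since $C$ is absolute and $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

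\section*{Conclusion and Perspectives}

The bound of Blokhuis and Sz\H{o}nyi gives the order of the irregularity strength of every symmetric design, and its asymptotic value for Desarguesian planes.

For the other projective planes, we have determined the order but not the constant. The field is used only in Proposition~\ref{prop:real}, so the constant is $1/\sqrt3$ for any family of planes in which this proposition holds. We do not know whether it holds in all planes. Designs with more blocks than points are another natural direction. For Steiner systems with blocks of size $k$, the variance argument gives a lower bound of order $k^{3/2}$, whatever the number of points, and one can ask whether this order is always attained.

\begin{thebibliography}{99}

\bibitem{AF} N.~Alon and Z.~F\"uredi. Legitimate colorings of projective planes. \emph{Graphs Combin.}, 5:95--106, 1989.

\bibitem{ACY} M.~Axenovich, Y.~Caro and R.~Yuster. Sum-distinguishing number of sparse hypergraphs. \emph{European J. Combin.}, 112, 2023.

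\bibitem{BS} A.~Blokhuis and T.~Sz\H{o}nyi. Irregular weighting of 1-designs. \emph{Discrete Math.}, 131:339--343, 1994.

\bibitem{Bo} J.~Bourgain. Some remarks on Banach spaces in which martingale difference sequences are unconditional. \emph{Ark. Mat.}, 21:163--168, 1983.

\bibitem{CJLORS} G.~Chartrand, M.~S.~Jacobson, J.~Lehel, O.~R.~Oellermann, S.~Ruiz and F.~Saba. Irregular networks. \emph{Congr. Numer.}, 64:197--210, 1988.

\bibitem{GMS} S.~Geiss, S.~Montgomery-Smith and E.~Saksman. On singular integral and martingale transforms. \emph{Trans. Amer. Math. Soc.}, 362:553--575, 2010.

\bibitem{GJKLS} A.~Gy\'arf\'as, M.~S.~Jacobson, L.~Kinch, J.~Lehel and R.~H.~Schelp. Irregularity strength of uniform hypergraphs. \emph{J. Combin. Math. Combin. Comput.}, 11:161--172, 1992.

\bibitem{IR} K.~Ireland and M.~Rosen. \emph{A Classical Introduction to Modern Number Theory}. Second edition, Springer, 1990.

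\bibitem{Ka} N.~M.~Katz. \emph{Gauss Sums, Kloosterman Sums, and Monodromy Groups}. Annals of Mathematics Studies 116, Princeton University Press, 1988.

\bibitem{six} Legitimate six-colorings of large projective planes and the Alon--F\"uredi conjecture. Preprint, arXiv:2612.36785, 2026.

\bibitem{LSV} L.~Lov\'asz, J.~Spencer and K.~Vesztergombi. Discrepancy of set-systems and matrices. \emph{European J. Combin.}, 7:151--160, 1986.

\bibitem{LM} S.~Lovett and R.~Meka. Constructive discrepancy minimization by walking on the edges. \emph{SIAM J. Comput.}, 44:1573--1582, 2015.

\bibitem{NW} Z.~L.~Nagy and Zs.~Weiner. Balanced intersection size distributions in finite geometries and vector spaces. Preprint, arXiv:2605.23644, 2026.

\bibitem{Sc} K.-U.~Schmidt. Asymptotically optimal Boolean functions. \emph{J. Combin. Theory Ser. A}, 164:50--59, 2019.

\bibitem{Sp} J.~Spencer. Coloring the projective plane. \emph{Discrete Math.}, 73:213--220, 1989.

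\end{thebibliography}

\end{document}
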